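\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Inf}{Inf}

\begin{document}
\title{\bf\Large Joint Tur\'an densities of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F_1,\dots,F_m$ be $k$-uniform hypergraphs. The Tur\'an density and the codegree Tur\'an density of the subfamily $\{F_i:i\in S\}$ are non-increasing and supermultiplicative functions of $S$. For graphs, the density of a family is the least density of a member. For hypergraphs this rule is known to fail, a phenomenon called non-principality.

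We prove that the two inequalities above are the only laws that hold in all uniformities. Every rational-valued function satisfying them, with values below $1$ on non-empty sets, is realised exactly by codegree Tur\'an densities once $k$ is large. Every such function is also realised by ordinary Tur\'an densities, up to an arbitrarily small error.

Also, for all fixed $k\ge3$ and $1\le\ell<k$, we determine the possible joint behaviour of $\ell$-degree Tur\'an densities near $1$: their distances from $1$ can be asymptotically proportional to any positive monotone subadditive set function.
\end{abstract}

\section{Introduction}

A \emph{$k$-graph} is a $k$-uniform hypergraph. For $1\le\ell<k$, let $\delta_\ell(H)$ be the least number of edges of a $k$-graph $H$ through an $\ell$-set of vertices. Let $\C F$ be a family of $k$-graphs, each having an edge. Its \emph{$\ell$-degree Tur\'an density} is
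\[
\pi_\ell(\C F):=\lim_{n\to\infty}\ \max\Big\{\delta_\ell(H)\Big/\tbinom{n-\ell}{k-\ell}\ :\ H\text{ is an $\C F$-free $k$-graph on $n$ vertices}\Big\}.
\]
The limit exists, see~\cite{LM14,MZ07}. The case $\ell=1$ is the ordinary \emph{Tur\'an density} $\pi(\C F)$, and the case $\ell=k-1$ is the \emph{codegree Tur\'an density} $\gamma(\C F)$. The empty family has density $1$.

For graphs, the Erd\H{o}s--Stone--Simonovits Theorem gives $\pi(\C F)=\min_{F\in\C F}\pi(F)$. A family for which this equality fails is called \emph{non-principal}. The existence of such families for $k\ge3$ was conjectured by Mubayi and R\"odl~\cite{MR02} and established by Balogh~\cite{B02}. Non-principal pairs were then found by Mubayi and Pikhurko~\cite{MP08}, and small examples by Razborov~\cite{R10} and by Falgas-Ravry and Vaughan~\cite{FV13}. For $\gamma$, Mubayi and Zhao~\cite{MZ07} found finite non-principal families and asked for a pair. Gao, Pikhurko, Rong and Sun~\cite{GPRS} gave one for every $k\ge 3$. Pairs are now also known for $\pi_\ell$ with $1<\ell<k$, by Tang and Zhou~\cite{TZ}, and for the positive codegree density~\cite{BGPRS}.

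A parallel line of work asks which numbers occur as densities. It is proved in~\cite{GPRS} that each rational in $[0,1)$ is the codegree Tur\'an density of a finite family, and conjectured there that one $k$-graph suffices. Infinite families attain all of $[0,1)$, see~\cite{GPRS2,LL,LZ}. Xiao and Yang~\cite{XY} proved that the codegree Tur\'an densities of single $k$-graphs are dense in $[0,1]$ for $k\ge5$. The closure of the set of Tur\'an densities of single $k$-graphs was determined for large $k$ by Chen and Liu (see the account in~\cite{XY}).

The results of the first kind show that one natural law fails, while those of the second kind concern one density at a time. In this paper, we determine which laws do hold. Given $k$-graphs $F_1,\dots,F_m$ and $S\subseteq[m]$, write $\C F_S:=\{F_i:i\in S\}$. Call a function $g:2^{[m]}\to[0,1]$ \emph{admissible} if $g(\varnothing)=1$, $g(S)<1$ for $S\neq\varnothing$, and
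\begin{equation}\label{eq:adm}
g(S)\,g(S')\le g(S\cup S')\le g(S)\qquad\text{for all }S,S'\subseteq[m].
\end{equation}
A standard random overlay shows that $S\mapsto\pi(\C F_S)$ and $S\mapsto\gamma(\C F_S)$ are admissible (Lemma~\ref{lem:nec}). Our first result is an exact converse for the codegree Tur\'an density.

\begin{theorem}\label{thm:co}
For a function $g:2^{[m]}\to\mathbb Q\cap[0,1]$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] The function $g$ is admissible.
\item[\rm(ii)] For some $k$, there are $k$-graphs $F_1,\dots,F_m$ with $\gamma(\C F_S)=g(S)$ for all $S\subseteq[m]$.
\item[\rm(iii)] Such $k$-graphs exist for every sufficiently large $k$.
\end{enumerate}
\end{theorem}

For example, there are $F_1$ and $F_2$ with $\gamma(F_1)=\gamma(F_2)=\frac12$ and $\gamma(\{F_1,F_2\})=\frac14$. By~\eqref{eq:adm}, this drop of $\frac14$ is the largest possible for a pair. Taking $g(S)=\alpha^{\lceil|S|/s\rceil}$ gives a finite family of density arbitrarily close to $0$ in which any $s$ members together have density arbitrarily close to $1$. The case $m=1$ gives the conjecture from~\cite{GPRS} when $k$ is large in terms of the prescribed rational.

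The same inequalities govern the ordinary Tur\'an density.

\begin{theorem}\label{thm:pi}
Let $g:2^{[m]}\to[0,1]$ be admissible and let $\e>0$. For every sufficiently large $k$, there are $k$-graphs $F_1,\dots,F_m$ with $|\pi(\C F_S)-g(S)|\le\e$ for all $S\subseteq[m]$.
\end{theorem}

Thus every continuous non-strict inequality between the numbers $\pi(\C F_S)$ that is valid in all uniformities follows from admissibility. In both theorems our $k$ depends on $g$, and in Theorem~\ref{thm:pi} such a dependence is unavoidable (see the end of Section~\ref{sec:pi}).

We do not obtain a full description for a fixed $k$, but we do obtain one to first order near density $1$. Intersecting two extremal $k$-graphs shows that $S\mapsto1-\pi_\ell(\C F_S)$ is monotone and subadditive. Already for $3$-graphs, nothing more is true.

\begin{theorem}\label{thm:fixed}
Fix $k\ge3$ and $1\le\ell<k$. Let $h:2^{[m]}\to[0,\infty)$ vanish only at $\varnothing$ and satisfy $h(S)\le h(S\cup S')\le h(S)+h(S')$ for all $S,S'\subseteq[m]$. Then, for every $\e>0$ and all sufficiently small $\tau>0$, there are $k$-graphs $F_1,\dots,F_m$ such that
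\[
\big|1-\pi_\ell(\C F_S)-\tau h(S)\big|\le\e\tau\qquad\text{for all }S\subseteq[m].
\]
\end{theorem}

With $h(S)=|S|$, we get two $3$-graphs for which $1-\pi(\{F_1,F_2\})$ is nearly twice each $1-\pi(F_i)$, and the factor $2$ is best possible. Moreover, every monotone $h$ with values in $[1,2]$ on non-empty sets is subadditive. Hence, for all $k\ge3$ and all $\ell$, the $2^m$ subfamilies can be ranked by density in any strict order compatible with inclusion.

Each $F_i$ will be a categorical product of many small $k$-graphs. This way of producing a single forbidden hypergraph is due to Ding, Lamaison, Liu, Wang and Yang~\cite{DLLWY}, and was developed further in~\cite{XY}, where colourings of products are also analysed by switching coordinates inside an edge. Our Lemma~\ref{lem:dict} is a relative of these switching arguments and of direct sum testing~\cite{DG}. Section~\ref{sec:fixed} uses the spectral approach to independent sets in graph products from~\cite{ADFS}. The main new ingredient is a supply of extremal constructions that are rigid under products and also behave independently of each other, however they are superimposed.

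\medskip\noindent\textbf{Organisation.} Section~\ref{sec:prelim} contains notation and common tools. Theorems~\ref{thm:co}, \ref{thm:pi} and~\ref{thm:fixed} are proved in Sections~\ref{sec:co}, \ref{sec:pi} and~\ref{sec:fixed}, respectively.

\section{Preliminaries}\label{sec:prelim}

A \emph{pattern} $T$ consists of a finite set of \emph{labels} and a collection of $k$-multisets of labels, called \emph{edges}. In particular, a $k$-graph is a pattern. A \emph{homomorphism} $F\to T$ is a labelling of $V(F)$ that sends every edge of $F$ to an edge of $T$. The \emph{blow-up} of $T$ on $n$ vertices distributes the labels as evenly as possible and takes all $k$-sets whose labels form an edge of $T$. It is $F$-free whenever $F\not\to T$.

The \emph{product} of $k$-graphs $G_j$, $j\in J$, has vertex set $\prod_jV(G_j)$. We call its vertices \emph{points}. A set of $k$ points is an edge if, for every $j$, their $j$-th entries are distinct and form an edge of $G_j$. The product has a homomorphism to each factor. Two points are \emph{disjoint} if they differ in every coordinate. Pairwise disjoint points lie in a common edge of the product if and only if their entries do so in every factor.

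Let $\C A$ be the collection of non-empty subsets of $[m]$. If $\C S\subseteq\C A$ \emph{covers} $S$, that is, its union contains $S$, then functions $g$ and $h$ as in our theorems satisfy
\begin{equation}\label{eq:cover}
\prod_{A\in\C S}g(A)\le g(S)\qquad\text{and}\qquad\sum_{A\in\C S}h(A)\ge h(S).
\end{equation}

All three proofs follow one plan. For each $A\in\C A$ we build a pattern $T_A$ with the density prescribed for $A$. We let $F_i$ be a product of small $k$-graphs that resemble no $T_A$ with $i\in A$, and show that $F_i\not\to T_A$ whenever $i\in A$. This gives the lower bounds. A $k$-graph avoiding $\C F_S$ must then resemble $T_A$ for all $A$ in some cover of $S$. The independence of the patterns and~\eqref{eq:cover} give the upper bounds.

The next two lemmas are standard.

\begin{lemma}\label{lem:sample}
For all $k>\ell\ge1$ and $\e>0$, there is $M_0$ with the following property. For every $M\ge M_0$ and every finite family $\C F$, there is a $k$-graph $G$ on $[M]$ such that $\delta_\ell(G)\ge(\pi_\ell(\C F)-\e)\binom{M-\ell}{k-\ell}$ and $F\not\to G$ for all $F\in\C F$.
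\end{lemma}
\begin{proof}
Take a large extremal $\C F$-free $k$-graph $H$. By the bounded differences inequality and a union bound over $\ell$-sets, at least half of its $M$-sets induce a $k$-graph with the stated degree. So one such $G$ appears on a proportion of the $M$-sets that is bounded below independently of $|V(H)|$. By Erd\H{o}s' theorem on complete partite hypergraphs~\cite{E64}, $H$ contains a blow-up of $G$ with parts larger than every member of $\C F$. Hence no member maps to $G$.
\end{proof}

\begin{lemma}\label{lem:nec}
The functions $S\mapsto\pi(\C F_S)$ and $S\mapsto\gamma(\C F_S)$ are admissible.
\end{lemma}
\begin{proof}
Monotonicity is clear, and $\gamma(F)\le\pi(F)<1$ for every $F$. Take extremal $k$-graphs for $\C F_S$ and $\C F_{S'}$ on $[n]$, permute the second one at random, and intersect them. The result is $\C F_{S\cup S'}$-free, and its expected density is the product of the two densities. For $\gamma$, fix a $(k-1)$-set and condition on its preimage. Its degree in the intersection is hypergeometric with mean at least $(\gamma(\C F_S)\gamma(\C F_{S'})-o(1))n$. Concentration and a union bound finish the proof.
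\end{proof}

For $I\subseteq J$, the \emph{$I$-switch} of two points exchanges their entries in the coordinates from $I$. Switching two vertices of an edge of a product gives another edge. A labelling $\phi:[n]^J\to L$ is \emph{$p$-stable} if, for every $I\subseteq J$ and any $p$ pairs formed by $2p$ pairwise disjoint points, the $I$-switch preserves the multiset of labels of at least one pair. An injection $\sigma:L\to\Z_p$ is \emph{Sidon} if $\sigma(x)+\sigma(y)$ determines the multiset $\{x,y\}$.

\begin{lemma}\label{lem:stable}
Let $p$ be a prime, let $\sigma:L\to\Z_p$ be Sidon, and let $T$ be a pattern on $L$ such that some residue is not the $\sigma$-sum of any edge. Let $\phi:\prod_jG_j\to T$ be a homomorphism. Let $C_j\subseteq V(G_j)$ be $n$-sets such that every $2p$-subset of $C_j$ lies in an edge of $G_j$. Then $\phi$ is $p$-stable on $\prod_jC_j$.
\end{lemma}
\begin{proof}
Suppose that $p$ pairs violate the definition, and take an edge of the product containing all of them. Switching one pair changes the $\sigma$-sum of this edge by a non-zero residue, and any subset of the pairs may be switched. By the Cauchy--Davenport Theorem, the resulting sums cover $\Z_p$, a contradiction.
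\end{proof}

A stable labelling is close to a function of one coordinate. It is essential for us that the error does not depend on $|J|$.

\begin{lemma}\label{lem:dict}
Let $n\ge3$, let $J$ be finite and non-empty, and let $\phi:[n]^J\to L$ be $p$-stable. Let $x,y$ be independent uniform points and put $\eta:=\Pr[\phi(x)\ne\phi(y)]$. Then there are $j\in J$ and $\psi:[n]\to L$ with
\[
\Pr[\phi(x)\ne\psi(x_j)]\le\min\Big\{12\sqrt{p/n},\ \frac{144\,p}{\eta n}\Big\}.
\]
\end{lemma}
\begin{proof}
Fix $I\subseteq J$ and write points as $(u,w)$ with $u\in[n]^I$ and $w\in[n]^{J\setminus I}$. Viewing labels as generators of the free abelian group $\Z^L$, put
\[
\Delta(u,u';w,w'):=\phi(u,w)+\phi(u',w')-\phi(u',w)-\phi(u,w').
\]
Independent random permutations of $[n]$, one per coordinate, give $n$ pairwise disjoint points. Split them into $\lfloor n/2\rfloor$ pairs. Fewer than $p$ of these have $\Delta\ne0$. So a uniform pair of disjoint points has $\Delta\neq0$ with probability at most $3p/n$.

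Now let $u,u',w,w'$ be independent and uniform. Choose $u''$ uniformly among the tuples disjoint from $u$ and $u'$, and choose $w''$ similarly. Then
\[
\Delta(u,u';w,w')=\Delta(u,u'';w,w'')-\Delta(u',u'';w,w'')-\Delta(u,u'';w',w'')+\Delta(u',u'';w',w'').
\]
Each term on the right comes from a uniform pair of disjoint points. Therefore
\begin{equation}\label{eq:rect}
\Pr[\Delta(u,u';w,w')\ne0]\le12p/n.
\end{equation}

Define $\Inf(I):=\Pr[\phi(u,w)\ne\phi(u',w)]$. This function is subadditive on disjoint sets, and $\Inf(J)=\eta$. Take further independent uniform $u_1$ and $w_1$. The events
\[
\phi(u,w_1)\ne\phi(u',w_1)\qquad\text{and}\qquad\phi(u_1,w)\ne\phi(u_1,w')
\]
are independent, with probabilities $\Inf(I)$ and $\Inf(J\setminus I)$. Suppose that both occur and that $\Delta(u,u';w,w_1)=\Delta(u,u_1;w,w')=0$. Then $\phi(u,w)$ differs from both $\phi(u',w)$ and $\phi(u,w')$, so $\Delta(u,u';w,w')\ne0$. Three applications of~\eqref{eq:rect} give
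\[
\Inf(I)\,\Inf(J\setminus I)\le36p/n.
\]
The larger factor is at least $\eta/2$. So the smaller one is at most $\xi:=\min\{6\sqrt{p/n},\,72p/(\eta n)\}$.

Identify $J$ with $[N]$ and take the largest $j\in[N]$ with $\Inf([j-1])\le\xi$. Then $\Inf(J\setminus[j])\le\xi$, whence $\Inf(J\setminus\{j\})\le2\xi$. By averaging, some fixed choice of the entries outside the coordinate $j$ turns $\phi$ into the required function $\psi$.
\end{proof}

\section{Proof of Theorem~\ref{thm:co}}\label{sec:co}

By Lemma~\ref{lem:nec}, it suffices to show that (i) implies (iii). If $g(\{i\})=0$, then we let $F_i$ be a single edge, which gives the correct value to every $S\ni i$. On the subsets of the remaining indices, $g$ is positive by~\eqref{eq:adm}. So we may assume that $g>0$.

Choose an integer $a$ such that $b_A:=a\,g(A)$ is an integer not exceeding $a-4$ for each $A\in\C A$. Our labels form the set $[a]$. Fix a prime $p>2^{a+1}$, so that $\sigma(x):=2^x$ is a Sidon map $[a]\to\Z_p$. Put $U:=a^{|\C A|}$, and let $(I_{A,u})_{A\in\C A}$, for $u\in[U]$, list all ways to choose for each $A$ a cyclic interval of length $b_A$ in $[a]$. For every $\C S\subseteq\C A$ and all labels $z_A$, we have
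\begin{equation}\label{eq:indep}
\big|\{u\in[U]:z_A\in I_{A,u}\text{ for all }A\in\C S\}\big|=U\prod_{A\in\C S}g(A).
\end{equation}

Let $k\ge3pU$ be arbitrary. As $p>a^2$, there is $c\in\Z_p$ not of the form $(k-1)\sigma(x)+\sigma(z)$. For distinct labels $x,y$ and $u\in[U]$, let $R(x,y,u)$ be the multiset with $k-1-pu$ copies of $x$ and $pu$ copies of $y$. We call these $(k-1)$-multisets \emph{special}. A $k$-multiset containing $R(x,y,u)$ determines $x$, $y$ and $u$. Indeed, $x$ is its most frequent label, $y$ is its only other repeated label, and the multiplicity of $y$ is $pu$ or $pu+1$. So we can define a pattern $T_A$ as follows.
\begin{itemize}
\item A multiset $R(x,y,u)+z$ is an edge if and only if $z\in I_{A,u}$.
\item Any other $k$-multiset is an edge if and only if it is not constant and its $\sigma$-sum is not $c$.
\end{itemize}
The $\sigma$-sum of $R(x,y,u)+z$ is $(k-1)\sigma(x)+\sigma(z)$. Thus no edge of $T_A$ is constant or has $\sigma$-sum $c$.

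Every $(k-1)$-multiset $R$ extends to an edge of $T_A$ by at least $b_A$ labels. This is clear if $R$ is special. Otherwise, at most one label $z$ makes $R+z$ constant, and at most one gives it the sum $c$. If $R+z$ contains a special multiset, then $R$ has exactly two repeated labels and $z$ is one of them. So at least $a-4$ labels remain. Consequently, the $n$-vertex blow-up of $T_A$ has minimum codegree at least $g(A)n-O(1)$.

Call a $k$-graph $W$ an \emph{$i$-obstacle} if $W\not\to T_A$ for every $A\ni i$. The averaging step in the next claim follows the extension argument of~\cite{GPRS,MZ07}.

\begin{claim}\label{cl:obstacle}
There is $s=s(g,k)$ such that, for all $S\in\C A$ and $\e>0$, every sufficiently large $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge(g(S)+\e)n$ contains an $i$-obstacle on at most $s$ vertices for some $i\in S$.
\end{claim}
\begin{poc}
Write $N(Q)$ for the set of vertices that form an edge with a $(k-1)$-set $Q$. Take any set $X$ of $kU$ vertices. Obtain $Y$ from $X$ by adding $kU$ vertices of $N(Q)$ for each $(k-1)$-set $Q\subseteq X$. For each sequence $(Q_1,\dots,Q_U)$ of $(k-1)$-subsets of $Y$, averaging gives a vertex that lies in $N(Q_u)$ for more than $g(S)U$ indices $u$. Let $W$ be the subgraph induced by $Y$ and one such vertex per sequence. Its order is bounded in terms of $k$ and $U$ only.

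Suppose that $W$ is not an $i$-obstacle for any $i\in S$. Then there are a cover $\C S$ of $S$ and homomorphisms $\psi_A:W\to T_A$ for $A\in\C S$. The \emph{type} of a vertex $v$ is $(\psi_A(v))_{A\in\C S}$, and there are at most $U$ types. So $X$ contains a $(k-1)$-set $Q$ whose vertices have a common type $(x_A)$. Likewise, $N(Q)\cap Y$ contains $k$ vertices of a common type $(y_A)$. Since no edge of $T_A$ is constant, we have $y_A\ne x_A$ for every $A\in\C S$.

For $u\in[U]$, let $Q_u$ consist of $k-1-pu$ vertices of the first type and $pu$ vertices of the second. Then $\psi_A$ maps $Q_u$ to $R(x_A,y_A,u)$. Hence any $v\in V(W)\cap N(Q_u)$ has $\psi_A(v)\in I_{A,u}$ for all $A\in\C S$. By~\eqref{eq:indep} and~\eqref{eq:cover}, each vertex of $W$ lies in $N(Q_u)$ for at most $g(S)U$ indices $u$. This contradicts the construction of $W$.
\end{poc}

We may assume that $s\ge ka$. Fix an integer $r$ so large that $M:=krs$ satisfies $12k\sqrt{pM}<r$. Let $F_i$ be the product of all $k$-graphs $G$ with $[M]\subseteq V(G)\subseteq[M+k\binom M{2p}]$ such that
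\begin{enumerate}
\item[(a)] every $2p$-subset of $[M]$ lies in an edge of $G$;
\item[(b)] the subgraph induced by $[M]$ has a perfect matching;
\item[(c)] the subgraph induced by $[M]$ contains $r$ vertex-disjoint $i$-obstacles.
\end{enumerate}
There is at least one factor, namely the complete $k$-graph on $[M]$, since every labelling of $ka$ vertices has a constant $k$-set.

\begin{claim}\label{cl:colower}
If $i\in A$, then $F_i\not\to T_A$.
\end{claim}
\begin{poc}
Let $G_j$, $j\in J$, be the factors of $F_i$, and suppose that $\phi:F_i\to T_A$ is a homomorphism. By (a) and Lemmas~\ref{lem:stable} and~\ref{lem:dict}, there are $j$ and $\psi:[M]\to[a]$ such that $\phi(x)\ne\psi(x_j)$ for at most a $12\sqrt{p/M}$ proportion of the points $x\in[M]^J$. Call $v\in[M]$ \emph{bad} if $\Pr[\phi(x)\ne\psi(v)\mid x_j=v]\ge1/k$. There are at most $12k\sqrt{pM}<r$ bad vertices. So one of the obstacles in (c), say $W\subseteq G_j$, has no bad vertex.

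Let $\{v_1,\dots,v_k\}$ be an edge of $W$. In each other factor, independently choose a uniform edge of the matching in (b) and order it at random. This gives an edge $\{x^1,\dots,x^k\}$ of $F_i$ in which $x^t$ is uniform in $[M]^J$ subject to $x^t_j=v_t$. With positive probability, $\phi(x^t)=\psi(v_t)$ for all $t$. Thus $\psi$ is a homomorphism $W\to T_A$, a contradiction.
\end{poc}

Let $S\in\C A$. By Claim~\ref{cl:colower}, the blow-ups of $T_S$ are $\C F_S$-free, so $\gamma(\C F_S)\ge g(S)$.

Suppose that this inequality is strict. By Lemma~\ref{lem:sample}, for some $\e>0$ there are arbitrarily large $H$ with $\delta_{k-1}(H)\ge(g(S)+2\e)|V(H)|$ to which no member of $\C F_S$ maps. Repeated use of Claim~\ref{cl:obstacle} gives $mr$ vertex-disjoint obstacles in $H$, and $r$ of them are $i$-obstacles for the same $i\in S$. These have at most $rs=M/k$ vertices in total, so we can greedily cover them by a matching with exactly $M/k$ edges. Finally, add an edge of $H$ through every $2p$-subset of the vertex set of this matching. We obtain a subgraph of $H$ isomorphic to a factor of $F_i$. Hence $F_i\to H$, a contradiction. This proves Theorem~\ref{thm:co}.\qed

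\section{Proof of Theorem~\ref{thm:pi}}\label{sec:pi}

Now the host may have many sets of degree zero, so we apply Lemma~\ref{lem:dict} inside its individual edges. It suffices to achieve the error $4\e$. Fix an odd prime $p>2/\e$ and put $D:=324p$. Choose distinct primes $q_A>p$, for $A\in\C A$, so large that
\begin{equation}\label{eq:qA}
\prod_{A\in\C S}\Big(g(A)+\frac{2D+1}{q_A}\Big)\le\prod_{A\in\C S}g(A)+\e\qquad\text{for all }\C S\subseteq\C A.
\end{equation}
Let $k$ be sufficiently large in terms of these constants, and let $M$ be sufficiently large in terms of $k$. The \emph{density} of a $k$-graph on $[M]$ is its number of edges divided by $\binom Mk$.

The pattern $T_A$ has labels $0$ and $1$. The \emph{weight} of a multiset is its number of ones. A $k$-multiset of weight $w$ is an edge of $T_A$ if and only if
\[
k/3\le w\le2k/3,\qquad w\not\equiv0\pmod p,\qquad 0\le(w\bmod q_A)<g(A)\,q_A.
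\]
The binomial distribution is asymptotically uniform modulo $pq_A$ as $k\to\infty$. So large blow-ups of $T_A$ have edge density at least $g(A)-\e$.

Say that a $k$-graph \emph{resembles} $T_A$ if it has a $\{0,1\}$-labelling under which the weight of each edge is within $D$ of the weight of some edge of $T_A$. Two $k$-sets are \emph{close} if they share at least $0.99k$ vertices. A $k$-graph is \emph{linked} if it has an edge and any two of its edges are joined by a sequence of edges in which consecutive ones are close.

\begin{claim}\label{cl:linked}
If a product of linked $k$-graphs $G_j$, $j\in J$, has a homomorphism $\phi$ to $T_A$, then some factor resembles $T_A$.
\end{claim}
\begin{poc}
Choose an edge $e_j$ in each factor, and consider the box $B=\prod_je_j$ with the uniform measure. The identity map $\{0,1\}\to\Z_p$ is Sidon, so $\phi$ is $p$-stable on $B$ by Lemma~\ref{lem:stable}. Ordering each $e_j$ at random gives a random edge of the product whose $k$ points are each uniform in $B$. Hence the mean of $\phi$ on $B$ lies in $[1/3,2/3]$, and we can apply Lemma~\ref{lem:dict} with $n=k$ and $\eta\ge4/9$. We get $j=j(B)$ and $\psi_B:e_j\to\{0,1\}$ such that
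\begin{equation}\label{eq:box}
\Pr_{x\in B}[\phi(x)\ne\psi_B(x_j)]\le D/k.
\end{equation}
The two labellings differ on at most $D$ points of the random edge in expectation. So the weight of $e_j$ under any function satisfying~\eqref{eq:box} is within $D$ of the weight of an edge of $T_A$. In particular, $\psi_B$ takes each value at least $0.3k$ times.

Obtain $B'$ from $B$ by replacing one edge with a close edge. The box $B\cap B'$ has relative measure at least $0.99$ in each of them. So, for a uniform $x\in B\cap B'$, the bits $\psi_B(x_{j(B)})$ and $\psi_{B'}(x_{j(B')})$ differ with probability at most $3D/k$. Each bit takes each value with probability at least $0.29$. If $j(B)\ne j(B')$, then the bits are independent and differ with probability at least $0.29$, which is impossible. As the factors are linked, $j(B)$ is the same index $j$ for all boxes.

Now fix the edges $e_i$ for $i\ne j$. For $v\in V(G_j)$, let $\psi(v)$ be a most frequent value of $\phi(v,\cdot)$ on $\prod_{i\ne j}e_i$. For every edge $e_j$ of $G_j$, the function $\psi$ approximates $\phi$ on the corresponding box at least as well as $\psi_B$ does. So it satisfies~\eqref{eq:box}, and it shows that $G_j$ resembles $T_A$.
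\end{poc}

Let $F_i$ be the product of all linked $k$-graphs on $[M]$ that resemble no $T_A$ with $i\in A$. The complete $k$-graph is one of them. By Claim~\ref{cl:linked}, we have $F_i\not\to T_S$ for $i\in S$. Hence $\pi(\C F_S)\ge g(S)-\e$.

Suppose that $\pi(\C F_S)>g(S)+4\e$. Lemma~\ref{lem:sample} gives $G$ on $[M]$ of density greater than $g(S)+3\e$ to which no member of $\C F_S$ maps. By concentration of measure, any two subsets of $[M]^k$ of measure at least $\e/2$ are at Hamming distance $O_\e(\sqrt k)$. So the linked components of $G$ cannot be split into two groups that both have density at least $\e$. It follows that some component has density at least $\e$, and then that all the others together have density less than $\e$. Thus $G$ has a linked subgraph $G'$ of density greater than $g(S)+2\e$.

This $G'$ is not a factor of any $F_i$ with $i\in S$. So there is a cover $\C S$ of $S$ such that $G'$ resembles $T_A$ for every $A\in\C S$, through a labelling $\psi_A$, say. Let $v_1,\dots,v_k\in[M]$ be independent and uniform, and put $w_A:=\sum_t\psi_A(v_t)$. With probability at least $\e$, these vertices form an edge of $G'$, in which case $0.3k\le w_A\le0.7k$. By Chebyshev's inequality, each $\psi_A$ has mean in $[1/4,3/4]$.

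Let $\chi$ be a non-trivial character of $\prod_{A\in\C S}\Z_{q_A}$, and let $Q$ be the order of this group. Write $\chi(v)$ for the value of $\chi$ at $(\psi_A(v))_{A\in\C S}$. Choose $A$ such that $\chi$ is non-trivial on $\Z_{q_A}$. As our primes are distinct, $\psi_A(v)\ne\psi_A(v')$ implies that $\chi(v)$ and $\chi(v')$ are different $Q$-th roots of unity. Therefore
\[
|\E\,\chi(v_1)|^2\le1-\tfrac38\big(1-\cos(2\pi/Q)\big)<1.
\]
Hence the distribution of $(w_A\bmod q_A)_{A\in\C S}$ tends to the uniform one as $k\to\infty$, at a rate that does not depend on the labellings. On the edges of $G'$, the residue $w_A\bmod q_A$ takes at most $g(A)q_A+2D+1$ values. By~\eqref{eq:qA} and~\eqref{eq:cover}, the density of $G'$ is at most $g(S)+\e+o(1)$. This contradiction proves Theorem~\ref{thm:pi}.\qed

\medskip
Let us see why no single $k$ works for all $g$. Fix $k$. By Lemma~\ref{lem:sample}, there is $M=M(k)$ such that every $F$ with $\pi(F)\ge0.49$ is avoided by the blow-ups of some $k$-graph on $[M]$, and these blow-ups have limiting density at least $0.45$. Among more than $2^{\binom Mk}$ such forbidden $k$-graphs, two share this $k$-graph on $[M]$. So, for large $m$, the function $g(S)=2^{-|S|}$ cannot be realised within $0.01$ in uniformity $k$.

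\section{Proof of Theorem~\ref{thm:fixed}}\label{sec:fixed}

For fixed $k$, an edge is too small for Lemma~\ref{lem:stable}. Instead, we use that both the hosts and the patterns are nearly complete. Call an $r$-graph on $V$ \emph{$\delta$-full} if every vertex forms an edge with $r-1$ independent uniform vertices of $V$ with probability at least $1-\delta$.

\begin{lemma}\label{lem:full}
Let $r\ge2$ and let $\delta>0$ be sufficiently small. Let $G_j$, $j\in J$, be $\delta$-full $r$-graphs, and let $\mu$ be the uniform measure on $\Omega=\prod_jV(G_j)$.
\begin{enumerate}
\item[\rm(a)] If $X_1,\dots,X_r\subseteq\Omega$ satisfy $\prod_t\mu(X_t)\ge\delta^{1/3}$, then there are $x^t\in X_t$ that form an edge of the product.
\item[\rm(b)] Let $r=2$ and let $X$ be an independent set of the product with $\mu(X\mid x_j=v)\le\rho$ for all $j$ and $v$. Then $\mu(X)=O(\delta\sqrt\rho+\delta^2)$.
\end{enumerate}
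The threshold for $\delta$ and the implied constants depend only on $r$.
\end{lemma}
\begin{proof}
First consider one factor, with vertex set $V$ and edge indicator $G:V^r\to\{0,1\}$. For $w:V\to\mathbb R$, put
\[
K:=G(x_1,\dots,x_r)\big(w(x_1)+\dots+w(x_r)\big)\qquad\text{and}\qquad(Lw)(v):=\E[K\mid x_1=v].
\]
In the supremum norm, $L$ is within $r\delta$ of the operator $w\mapsto w+(r-1)\E w$, whose inverse has norm at most $2$. So $Lw=1$ has a solution with $w=1/r+O(\delta)$. For this $w$, the function $K$ is the density of a symmetric distribution on ordered edges that has uniform marginals, and $0\le K\le1+O(\delta)$.

(a) Let $K'$ be the marginal density of $r-1$ of the vertices. Consider the operator that sends a function of the remaining vertex to its conditional expectation given these $r-1$. Its squared Hilbert--Schmidt norm is $\E[K^2/K']\le\max K\le1+O(\delta)$, where $0/0:=0$. The constants have singular value $1$, so all other singular values are $O(\sqrt\delta)$. Singular values multiply under tensor products. Hence the same bound holds for the random edge $(x^1,\dots,x^r)$ obtained by sampling all factors independently. Separating one point at a time, we get
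\[
\Pr[x^t\in X_t\text{ for all }t]\ge\prod_t\mu(X_t)-O(\sqrt\delta)>0.
\]

(b) Here every row and column of $|K-1|$ has mean $O(\delta)$. So, in each factor, $K$ has norm at most $\kappa=O(\delta)$ on functions of mean zero. Put $\alpha:=\mu(X)\le\rho$, and let
\[
f(x):=\sum_j\big(\E[1_X\mid x_j]-\alpha\big)\qquad\text{and}\qquad W:=\E f^2=\E[1_Xf].
\]
Expand $1_X$ in its orthogonal (Hoeffding) decomposition, whose first level is $f$. Since $X$ is independent, we get $0\ge\alpha^2-\kappa W-\kappa^2\alpha$.

The summands of $f$ are independent, have mean zero, and are at most $\rho$ in absolute value. Hence $\E f^4\le3W^2+\rho^2W$. H\"older's inequality gives $W^4\le\alpha^3(3W^2+\rho^2W)$. So $W\le\sqrt6\,\alpha^{3/2}$ or $W\le2\alpha\rho^{2/3}$, and in both cases $W\le3\alpha\sqrt\rho$ (we may assume that $\rho\le1$). Thus $\alpha\le3\kappa\sqrt\rho+\kappa^2$.
\end{proof}

From now on, $k,\ell,m,h$ are fixed and asymptotic notation refers to $\tau\to0$. Put
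\[
\lambda:=\log(1/\tau),\qquad q:=\lceil\lambda^2/\tau\rceil,\qquad s:=\lceil\tau^{-3/4}\rceil,\qquad C:=h([m])+1,
\]
and let $M$ be sufficiently large in terms of $\tau$.

\begin{claim}\label{cl:random}
There are $k$-graphs $B_A$ on $[q]$, for $A\in\C A$, with the following properties. Here $B_A$ is also viewed as a symmetric subset of $[q]^k$.
\begin{enumerate}
\item[\rm(B1)] Every $(k-1)$-set lies in at most $(1+o(1))\tau h(A)q$ edges of $B_A$.
\item[\rm(B2)] For all $s$-sets $X_1,\dots,X_k\subseteq[q]$, we have $|B_A\cap(X_1\times\dots\times X_k)|\ge(1-o(1))\tau h(A)s^k$.
\item[\rm(B3)] For $A\ne A'$ and all permutations $\theta_1,\dots,\theta_k$ of $[q]$, only $O(\tau^2q^k)$ tuples $(x_1,\dots,x_k)\in B_A$ satisfy $(\theta_1x_1,\dots,\theta_kx_k)\in B_{A'}$.
\end{enumerate}
\end{claim}
\begin{poc}
Put each $k$-set into $B_A$ with probability $\tau h(A)$, all choices being independent. Each count is a sum of independent variables bounded by $k!$, where for (B3) we first condition on a choice of $B_A$ satisfying (B1). We apply Chernoff's inequality and a union bound.

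In (B1), the mean is of order $\lambda^2$ and there are $e^{O(\lambda)}$ events. In (B2), the mean is $(1-o(1))\tau h(A)s^k$ and there are $e^{O(\lambda s)}$ events, while $\tau s^{k-1}\ge\tau^{-1/2}$. In (B3), the mean is $O(\tau^2q^k)$ and there are $e^{O(\lambda q)}$ events, while $\tau^2q^{k-1}\ge\lambda^4$. The last two estimates use that $k\ge3$.
\end{poc}

Let $T_A$ be the pattern on $[q]$ whose edges are the $k$-multisets that are not edges of $B_A$ and contain no label more than $\ell$ times. Given any $\ell$ labels, add $k-\ell$ uniform ones. With probability $1-O(1/q)=1-o(\tau)$, the new labels differ from each other and from the old ones. So, by (B1), large blow-ups of $T_A$ have normalised minimum $\ell$-degree at least $1-\tau h(A)-o(\tau)$.

Let $\C G$ consist of all $k$-graphs $G$ on $[M]$ with $\delta_\ell(G)\ge(1-C\tau)\binom{M-\ell}{k-\ell}$. In this section, $G$ \emph{resembles} $T_A$ if it has a homomorphism to $T_A$ after at most $\lambda^{-1/k}M$ vertices are deleted.

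\begin{claim}\label{cl:rigid}
If a product of $k$-graphs $G_j\in\C G$, $j\in J$, has a homomorphism $\phi$ to $T_A$, then some factor resembles $T_A$.
\end{claim}
\begin{poc}
Start with $V_j=[M]$ for all $j$. As long as some label occurs on $\prod_jV_j$ and fewer than $\ell-1$ points with this label have been reserved, reserve one such point and delete its entries from the sets $V_j$. At the end, all $V_j$ have the same size $n\ge M-kq$. Let $\mu$ be the uniform measure on $\Omega:=\prod_jV_j$, and put $\delta:=2C\tau$. Each $G_j[V_j]$ is $\delta$-full.

Let $a$ be a label occurring on $\Omega$, and let $Z_j$ be the set of $j$-th entries of its $\ell-1$ reserved points. Join distinct $u,v\in V_j$ if $Z_j\cup\{u,v\}$ lies in an edge of $G_j$. The degree condition for the $\ell$-set $Z_j\cup\{u\}$ shows that this graph is $\delta$-full. No edge of $T_A$ has $\ell+1$ equal labels, so $\phi^{-1}(a)\cap\Omega$ is independent in the product of these graphs. Thus Lemma~\ref{lem:full}(b) applies to it and to its subsets. In particular, every label class has measure $O(\tau)$.

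Put $\rho:=\lambda^{-6}$. Let $D_j$ consist of those $v\in V_j$ for which some label $a$ has $\mu(\phi=a\mid x_j=v)\ge\rho$. Let $\psi_j(v)$ be one such label, and put $d_j:=|D_j|/n$. By Lemma~\ref{lem:full}(b), each label class meets $\prod_j(V_j\setminus D_j)$ in a set of measure $O(\tau\lambda^{-3})$. Summing over the $q$ labels gives
\begin{equation}\label{eq:prod}
\prod_{j\in J}(1-d_j)=O(1/\lambda).
\end{equation}

We make two observations, in which an empty set of coordinates imposes no condition. First, $\psi_j$ is a homomorphism $G_j[D_j]\to T_A$. Indeed, let $\{v_1,\dots,v_k\}$ be an edge of $G_j[D_j]$. For each $t$, the completions of $v_t$ to a point with label $\psi_j(v_t)$ form a set of measure at least $\rho$ in $\prod_{i\ne j}V_i$. Since $\rho^k\ge\delta^{1/3}$, Lemma~\ref{lem:full}(a) gives an edge of the product with these labels.

Second, if $j_1,\dots,j_k$ are distinct and $v_t\in D_{j_t}$, then the labels $\psi_{j_t}(v_t)$ form an edge of $T_A$. To see this, choose independent uniform $y^1,\dots,y^k\in V_{j_1}\times\dots\times V_{j_k}$ subject to $y^t_{j_t}=v_t$. With probability at least $(\rho/2)^k$, for every $t$ the completions of $y^t$ to a point with label $\psi_{j_t}(v_t)$ have measure at least $\rho/2$. With probability at least $1-k\delta$, the entries of $y^1,\dots,y^k$ form an edge in each of the $k$ chosen factors. Both events occur for some choice, and we apply Lemma~\ref{lem:full}(a) to the remaining factors.

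Let $a$ be a label and let $\alpha=O(\tau)$ be the measure of its class. The functions $\mu(\phi=a\mid x_j)-\alpha$ are orthogonal projections of the indicator of this class onto mutually orthogonal subspaces. So Bessel's inequality gives
\[
(\rho-\alpha)^2\sum_{j\in J}\frac{|\psi_j^{-1}(a)|}{n}\le\alpha.
\]
Thus each label contributes $O(\tau/\rho^2)$ to $\sum_jd_j$. Call $I\subseteq J$ \emph{heavy} if $\sum_{j\in I}d_j\ge1/2$. For a heavy $I$, the maps $\psi_j$ with $j\in I$ together use at least a constant times $\rho^2/\tau$ labels, which is more than $s$. If there were $k$ disjoint heavy sets, then (B2) would give an edge of $B_A$ with one label from each of them. This contradicts the second observation.

It follows that at most $k-1$ indices have $d_j\ge1/2$. The other $d_j$ sum to less than $k$, since otherwise we could greedily form $k$ disjoint heavy sets. As $1-d\ge4^{-d}$ for $0\le d\le1/2$, these other indices contribute at least $4^{-k}$ to the product in~\eqref{eq:prod}. Hence some $j$ has $1-d_j=O(\lambda^{-1/(k-1)})$. By the first observation, $G_j$ resembles $T_A$.
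\end{poc}

Let $F_i$ be the product of all members of $\C G$ that resemble no $T_A$ with $i\in A$. Again, the complete $k$-graph is a factor. Fix $S\in\C A$. By Claim~\ref{cl:rigid}, the blow-ups of $T_S$ are $\C F_S$-free, so
\[
\pi_\ell(\C F_S)\ge1-\tau h(S)-o(\tau).
\]

For the opposite inequality, let $G$ be returned by Lemma~\ref{lem:sample} for $\C F_S$ with the error $\tau^2$. Then $G\in\C G$, but $G$ is not a factor of any $F_i$ with $i\in S$. So there are a cover $\C S$ of $S$, a set $V\subseteq[M]$ of size $(1-o(1))M$, and homomorphisms $\psi_A:G[V]\to T_A$ for all $A\in\C S$. The normalised minimum $\ell$-degree of $G[V]$ is at least $1-(1+o(1))C\tau$. No edge of $G[V]$ has $\ell+1$ vertices in one label class of $\psi_A$. Looking at $\ell$ vertices of a class, we see that every class has at most $2C\tau|V|$ vertices.

Let $v_1,\dots,v_k\in V$ be independent and uniform. Let $E_A$ be the event that $(\psi_A(v_1),\dots,\psi_A(v_k))\in B_A$. It implies that the $v_t$ are distinct and do not form an edge of $G$. All atoms of $\psi_A(v_t)$ have mass at most $2C\tau\le1/s$, so its distribution is a mixture of uniform distributions on $s$-sets. By (B2),
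\[
\Pr[E_A]\ge(1-o(1))\,\tau h(A).
\]
For $A\ne A'$, the distribution of $(\psi_A(v_t),\psi_{A'}(v_t))$ is a $q\times q$ matrix whose row and column sums are at most $2C\tau$. It is entrywise at most $2C\tau$ times a doubly stochastic matrix, and the latter is a convex combination of permutation matrices. By (B3),
\[
\Pr[E_A\cap E_{A'}]\le(2C\tau)^k\cdot O(\tau^2q^k)=O(\tau^2\lambda^{2k})=o(\tau).
\]
By inclusion--exclusion and~\eqref{eq:cover}, the proportion of $k$-subsets of $[M]$ that are not edges of $G$ is at least
\[
(1-o(1))\,\tau\sum_{A\in\C S}h(A)\ge\tau h(S)-o(\tau).
\]
On the other hand, the edge density of $G$ is at least its normalised minimum $\ell$-degree, which is at least $\pi_\ell(\C F_S)-\tau^2$. Hence $\pi_\ell(\C F_S)\le1-\tau h(S)+o(\tau)$. This proves Theorem~\ref{thm:fixed}.\qed

\end{document}
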